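# A short proof of Dahlhausen's theorem on the lowest continuous K-groups of rigid spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a quasi-compact, quasi-separated rigid space of dimension $d$. We prove that a rank map $K^{\mathrm{cont}}_{-i}(X\times\mathbf B^n)\to H^i(X,\mathbb Z)$ is an isomorphism for all $i\ge d$ and $n\ge0$. This contains the three parts of Dahlhausen's theorem and removes its extra hypothesis. The proof is a stalk computation on the adic space $X$, which reduces to Hilbert's syzygy theorem.

## 1. Introduction

Let $k$ be a complete discretely valued field with valuation ring $k^\circ$ and uniformiser $\varpi$. Let $X$ be a quasi-compact, quasi-separated rigid $k$-space of dimension $d$, and let $\mathbf B^n$ be the closed unit polydisc.

### Previous results

Dahlhausen [D1, Theorem A] proved:

1. $K^{\mathrm{cont}}_{-i}(X)=0$ for $i>d$.
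2. $K^{\mathrm{cont}}_{-i}(X)\to K^{\mathrm{cont}}_{-i}(X\times \mathbf B^n)$ is an isomorphism for $i\ge d$.
3. $K^{\mathrm{cont}}_{-d}(X)\cong H^d(X,\mathbb Z)$, provided $d\ge2$ or $X$ has an algebraic formal model.

He conjectured that the proviso is unnecessary [D1, Conjecture 8.1]. For affinoid $X$, statements 1 and 2 are due to Kerz [Ke, Theorem 12].

The proof in [D1] passes to the limit over formal models. It kills negative K-classes with support by Raynaud–Gruson flattening, and applies the solution of Weibel's conjecture [KStT] to the special fibres. For statement 3 it also uses rh-descent for homotopy K-theory, and a comparison of rh- and Zariski cohomology on Zariski–Riemann spaces. Recently Dahlhausen, Yaylali and Zhou [DYZ] extended the vanishing theorem beyond discretely valued fields, again using formal models and [KStT].

### What is new

**Theorem.** *For $n\ge0$ there are maps of pro-abelian groups*
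$$\operatorname{rk}\colon K^{\mathrm{cont}}_{-i}(X\times\mathbf B^n)\longrightarrow H^i(X,\mathbb Z),$$
*compatible with pullback along $X\times \mathbf B^n\to X$. They are isomorphisms for $i\ge d$ and epimorphisms for $i=d-1$. Both sides vanish for $i>d$.*

This gives statements 1–3 at once and without the proviso, so it also proves [D1, Conjecture 8.1]. To my knowledge the remaining case of that conjecture, curves without an algebraic model, was open.

The main contribution is the proof. Once $K^{\mathrm{cont}}$ is defined, it uses no formal models, flattening, algebraic Weibel vanishing, homotopy K-theory or auxiliary Grothendieck topology. It has three steps.

- In degrees $\le 0$, continuous K-theory is a functor of the ring $\mathcal O^+$ that commutes with filtered colimits.
- The stalks of $\mathcal O^+$ agree modulo $\varpi$ with valuation rings. Hence the stalks of this functor are $\mathbb Z$, placed in degree $0$.
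- A Mayer–Vietoris induction on the dimension globalises this.

The stalks of the full pro-spectrum-valued sheaf are delicate, and their identification is left open in [DYZ, §1]. We avoid them by applying an exact functor from pro-spectra to spectra that detects the vanishing we need.

Lemmas 1, 4 and 5 below are known. We credit them and include their short proofs, so that the whole argument is visible. The strategy of reducing to stalks that are valuation rings follows Kelly–Morrow [KM], who use it for the cdh topology on schemes.

## 2. Definitions and standard facts

### Algebraic K-theory

We write $K$ for non-connective K-theory. It commutes with filtered colimits of rings. For a $k^\circ$-algebra $R$, let $K(R\text{ on }\varpi)$ be the fibre of $K(R)\to K(R[1/\varpi])$. We use three classical facts.

**(K1)** For $j\le 0$, the group $K_{j-1}(R)$ is the cokernel of $K_j(R[s])\oplus K_j(R[s^{-1}])\to K_j(R[s^{\pm1}])$ [W2, III.4.1].

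**(K2)** If $I\subset R$ is a nil ideal, then $K_j(R)\to K_j(R/I)$ is bijective for $j\le0$ and surjective for $j=1$. This follows from [W2, II.2.2], (K1), and the lifting of invertible matrices.

**(K3)** If $R\to R'$ is a map of $\varpi$-torsion-free $k^\circ$-algebras that is bijective modulo $\varpi$, then $K(R\text{ on }\varpi)\simeq K(R'\text{ on }\varpi)$. This is Karoubi's excision theorem; see [W1, Theorem 1.3] or [TT, 3.19 and 7.1].

### Rigid spaces

We regard $X$ as an adic space. This does not change its sheaves or their cohomology [H2, 1.1.11].

**(G1)** The space $X$ is spectral, of Krull dimension $d$ [H2, Lemma 1.8.6].

**(G2)** For an affinoid open $U=\operatorname{Sp}A$, the ring $\mathcal O^+(U)$ is the ring $A^\circ$ of power-bounded elements. For $x\in X$, the ring $\mathcal O_x$ is local with maximal ideal $\mathfrak m_x=\{f:|f(x)|=0\}$, and $\mathcal O_x^+=\{f\in\mathcal O_x:|f(x)|\le1\}$ [H1, §§1, 4].

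A *sheaf* on a spectral space, with values in spectra or pro-spectra, is a presheaf $F$ on the quasi-compact opens such that $F(\emptyset)=0$ and
$$F(U\cup U')\simeq F(U)\times_{F(U\cap U')}F(U').$$
Exact functors therefore preserve sheaves. By the usual comparison lemma [Ho, Lemma C.3], a map of sheaves on $X$ is the same as a map of their restrictions to affinoid opens.

### Continuous K-theory

For a $k^\circ$-algebra $R$ and $r\ge1$, put
$$\Phi_r(R)=\operatorname{cofib}\bigl(K(R\text{ on }\varpi)\to K(R/\varpi^r)\bigr).$$
Equivalently, $\Phi_r(R)$ is the pushout of
$$K(R[1/\varpi])\longleftarrow K(R)\longrightarrow K(R/\varpi^r).\tag{1}$$
The functor $\Phi_r$ commutes with filtered colimits. It sends the maps in (K3) to equivalences, since these maps are also bijective modulo $\varpi^r$.

A *ring of definition* of an affinoid algebra $A$ is an open bounded $k^\circ$-subalgebra $A_0$. These rings form a directed system with union $A^\circ$. By definition [KSaT, Definition 5.3],
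$$K^{\mathrm{cont}}(A)=\{\Phi_r(A_0)\}_{r\ge1}.$$
As usual, pro-spectra are taken up to weak equivalence. That is, we work in the stable $\infty$-category $\mathrm{Pro}(\mathbf{Sp}^+)$ of pro-objects in bounded-above spectra, where a tower $\{E_r\}$ stands for $\{\tau_{\le r}E_r\}$. Enlarging $A_0$ induces an equivalence [KSaT, Proposition 5.4], and taking the colimit over $A_0$ makes the definition functorial in $A$.

This functor satisfies descent on affinoids. On rigid spaces, $K^{\mathrm{cont}}$ is *defined* as its unique extension to a sheaf. The construction is Morrow's [M, Lemma 3.4 and Theorem 3.5]; for pro-spectra see [D1, §7] or, independently, [DYZ]. Morrow's argument rests on pro-cdh descent. The statement of the theorem presupposes this construction, and we do not reprove it.

Pro-spectra represented by towers are closed under finite limits, because a map of towers becomes a levelwise map after reindexing. Hence $K^{\mathrm{cont}}(Y)$ is represented by a tower for every quasi-compact, quasi-separated $Y$. To see this, induct on the size of an affinoid cover, first for separated $Y$ and then in general.

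## 3. The local computation

Fix $n\ge 0$ and write $t=(t_1,\dots,t_n)$. For a $k^\circ$-algebra $R$, define the spectrum
$$P(R)=\tau_{\le0}\Phi_1(R[t]).$$
The functor $P$ commutes with filtered colimits. There is a natural unit map $u\colon\mathbb Z=\tau_{\le0}K(\mathbb Z)\to P(R)$.

The first lemma is contained in [KM, Theorem 3.3]. Our proof is Serre's classical argument over a field, with Nakayama's lemma applied degree by degree.

**Lemma 1.** *Let $V$ be a valuation ring, possibly a field, and let $R=V[t,s_1^{\pm1},\dots,s_m^{\pm1}]$. Then $K_0(R)\cong\mathbb Z$, generated by $[R]$, and $K_j(R)=0$ for $j<0$.*

*Proof.* Give $S=V[x_0,\dots,x_{n+m}]$ its standard grading. A bar denotes reduction modulo the maximal ideal of $V$.

Let $M$ be a finitely generated graded $S$-module without $V$-torsion. Its graded pieces are finitely generated and torsion-free over $V$, hence free. Lifting a minimal set of homogeneous generators of $\overline M$ gives a map $L\to M$, with $L$ graded free of finite rank. By Nakayama's lemma in each degree, this map is surjective.

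Let $M'$ be its kernel. In each degree, the sequence $0\to M'\to L\to M\to0$ splits over $V$. So the graded pieces of $M'$ are finite free, and $\overline{M'}=\ker(\overline L\to\overline M)$. This module is finitely generated because $\overline S$ is noetherian. By Nakayama's lemma in each degree, $M'$ is finitely generated too.

We may therefore iterate. We obtain a resolution of $M$ by graded free modules of finite rank, whose reduction is the minimal resolution of $\overline M$. By Hilbert's syzygy theorem, it has finite length.

Now write $R=S[1/f]_0$, where $f=x_0x_{n+1}\cdots x_{n+m}$. Let $Q\subset R^a$ be a finitely generated projective module. Multiplying generators of $Q$ by a power of $f$ gives homogeneous elements of $S^a$. They generate a module $M$ as above, with $M[1/f]_0=Q$. The exact functor $(-)[1/f]_0$ sends each twist $S(e)$ to $x_0^eR\cong R$. Hence $Q$ has a finite resolution by finite free $R$-modules.

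So $[R]$ generates $K_0(R)$, and the rank shows that $K_0(R)\cong\mathbb Z$. Since this holds for all $m$, (K1) gives $K_{-1}(R)=0$, and then $K_j(R)=0$ for all $j<0$ by induction. ∎

**Lemma 2.** *For every $x\in X$, the map $u\colon\mathbb Z\to P(\mathcal O_x^+)$ is an equivalence.*

*Proof.* By (G2), $V=\mathcal O^+_x/\mathfrak m_x$ is a valuation ring in which $\varpi$ is a nonzero non-unit. Since $\varpi$ is invertible in $\mathcal O_x$, we have $\mathfrak m_x=\varpi\mathfrak m_x\subset\varpi\mathcal O_x^+$. So $\mathcal O_x^+[t]\to V[t]$ is a map of $\varpi$-torsion-free rings that is bijective modulo $\varpi$. By (K3), $P(\mathcal O_x^+)\simeq P(V)$. (Excision is used in the same way in [D2].)

The rings $V[1/\varpi]$, $V$ and $(V/\varpi)_{\mathrm{red}}$ are all valuation rings. By Lemma 1 and (K2), each of the three spectra in (1), for $R=V[t]$ and $r=1$, is connective with $\pi_0=\mathbb Z$ generated by the unit. The same then holds for their pushout. ∎

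**Lemma 3.** *Let $A$ be an affinoid algebra.*

(a) *The pro-group $K_1^{\mathrm{cont}}(A\langle t\rangle)$ is represented by a tower of surjections.*

(b) *There is a map $K^{\mathrm{cont}}(A\langle t\rangle)\to P(A^\circ)$, natural in $A$, which is an isomorphism on $\pi_j$ for $j\le0$.*

*Proof.* Let $A_0$ be a ring of definition of $A$. Then $A_0\langle t\rangle$ is one of $A\langle t\rangle$, and (K3) applied to $A_0[t]\to A_0\langle t\rangle$ gives
$$K^{\mathrm{cont}}(A\langle t\rangle)\simeq\{\Phi_r(A_0[t])\}_r .$$
The fibre of the $r$-th transition map is the fibre of $K(A_0[t]/\varpi^{r+1})\to K(A_0[t]/\varpi^r)$. By (K2), it has no homotopy in degrees $\le0$. So the transition maps are surjective on $\pi_1$, which proves (a), and bijective on $\pi_j$ for $j\le0$.

It follows that the projection $K^{\mathrm{cont}}(A\langle t\rangle)\to P(A_0)$ is an isomorphism on $\pi_j$ for $j\le0$. This projection is natural in the pair $(A,A_0)$. In particular, enlarging $A_0$ does not change $P(A_0)$. Taking the colimit over $A_0$ gives (b), since $P(A^\circ)=\operatorname{colim}P(A_0)$. ∎

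## 4. Two general lemmas

The next lemma is of Brown–Gersten type. For spectral spaces it follows from [CM, Theorem 3.12]; here is a direct proof.

**Lemma 4.** *Let $X$ be a spectral space of Krull dimension $\le d$, and let $F$ be a sheaf of spectra on $X$. Suppose that $\pi_jF_x=0$ for all $x\in X$ and all $j\le0$. Then $\pi_jF(X)=0$ for $j\le-d$.*

*Proof.* Call $Y\subset X$ *pro-open* if it is an intersection of quasi-compact opens. Such a $Y$ is spectral, and its quasi-compact opens are again pro-open. Put $F(Y)=\operatorname{colim}_{U\supset Y}F(U)$.

The constructible topology is compact. So if a filtered intersection of pro-opens lies in an open set, then one of them does. Consequently $F$ turns filtered intersections of pro-opens into colimits, and the Mayer–Vietoris sequence holds for any two pro-opens.

We show by induction on $e\ge-1$ that $\pi_jF(Y)=0$ whenever $Y$ is pro-open, $\dim Y\le e$ and $j\le -e$. For $e=-1$ the set $Y$ is empty, and $F(Y)=0$.

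Let $e\ge0$, $j\le-e$ and $\alpha\in\pi_jF(Y)$. All germs of $\alpha$ vanish, so $Y$ is covered by finitely many quasi-compact opens on which $\alpha$ vanishes. It thus suffices to show that if $\alpha$ vanishes on quasi-compact opens $U,U'\subset Y$, then it vanishes on $U\cup U'$. By Mayer–Vietoris,
$$\alpha|_{U\cup U'}=\partial\beta\quad\text{for some }\beta\in\pi_{j+1}F(U\cap U').$$

Let $Z=U'\setminus U$, which is quasi-compact. Let $W$ range over the quasi-compact opens of $Y$ with $Z\subset W\subset U'$, and put $D=\bigcap_W(U\cap W)$. Every $y\in D$ has a specialisation in $Z$. Otherwise $Z$ would lie in the open set $U'\setminus\overline{\{y\}}$, and some $W$ would miss $y$. Since $Z\cap D=\emptyset$, every chain of specialisations in $D$ can be prolonged in $Y$. Hence $\dim D\le e-1$.

By induction $\beta|_D=0$, so $\beta|_{U\cap W}=0$ for some $W$. But $U\cup W=U\cup U'$, so naturality of the Mayer–Vietoris sequence gives $\alpha|_{U\cup U'}=\partial(\beta|_{U\cap W})=0$. ∎

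In particular, a map of sheaves of spectra on $X$ that is an equivalence on stalks is an equivalence. Indeed, the lemma applies to all shifts of its fibre, on each quasi-compact open.

Write $M^{(\mathbb N)}$ for the direct sum of countably many copies of $M$. The following criterion is [St, Tag 091C]; the use of direct sums goes back to Emmanouil [E].

**Lemma 5.** *Let $\{M_r\}$ be a tower of abelian groups with $\lim M_r^{(\mathbb N)}=\lim^1 M_r^{(\mathbb N)}=0$. Then $\{M_r\}$ is zero as a pro-group.*

*Proof.* Let $f$ denote the transition maps and put $\delta(x)_r=x_r-f(x_{r+1})$. By hypothesis, $\delta$ is bijective on $\prod_rM_r^{(\mathbb N)}$. It is therefore bijective on the direct summand $\prod_rM_r$.

Suppose the tower is not pro-zero. Then there are an index $q$ and, for every $s\ge q$, an element $m_s\in M_s$ with nonzero image in $M_q$. Let $y_s\in M_s^{(\mathbb N)}$ be $m_s$ placed in the $s$-th summand, and put $y_s=0$ for $s<q$. Solve $\delta x=y$.

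In the $s$-th summand, for $s\ge q$, the unique solution is
$$(\dots,f^2(m_s),f(m_s),m_s,0,0,\dots),$$
with $m_s$ in position $s$. So $x_q\in M_q^{(\mathbb N)}$ has a nonzero $s$-th component for every $s\ge q$. This is impossible in a direct sum. ∎

## 5. Proof of the theorem

Consider the sheaf of pro-spectra $E(U)=K^{\mathrm{cont}}(U\times\mathbf B^n)$ on $X$. Let $H$ be the sheaf of spectra associated with the constant presheaf $\mathbb Z$, so that $\pi_{-i}H(U)=H^i(U,\mathbb Z)$. We also regard $H$ as a sheaf of constant pro-spectra. Lemma 4, applied to $\Sigma H$, gives $H^i(X,\mathbb Z)=0$ for $i>d$.

**Step 1: the rank map.** The presheaf of spectra $\mathcal P(U)=P(\mathcal O^+(U))$ has stalks $P(\mathcal O_x^+)$. By Lemma 2, the unit $u\colon \mathbb Z\to\mathcal P$ is an equivalence on stalks. So it identifies $H$ with the sheafification of $\mathcal P$. We obtain a map $\mathcal P\to H$, whose fibre $G$ is a presheaf of spectra with zero stalks.

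On affinoid opens, Lemma 3(b) gives natural maps
$$E(U)\longrightarrow\mathcal P(U)\longrightarrow H(U).$$
The composite extends uniquely to a map of sheaves $\operatorname{rk}\colon E\to H$. Each step of this construction is compatible with the inclusions $R\subset R[t]$. Hence $\operatorname{rk}$ is compatible with pullback along $X\times\mathbf B^n\to X$.

Let $F$ be the fibre of $\operatorname{rk}$. Its values are represented by towers. In view of the exact sequence
$$\pi_{-i}F(X)\to K^{\mathrm{cont}}_{-i}(X\times\mathbf B^n)\to H^i(X,\mathbb Z)\to\pi_{-i-1}F(X),$$
it remains to prove that
$$\pi_jF(X)=0\qquad\text{for } j\le-d.\tag{2}$$

**Step 2: the fibre on affinoids.** Let $U$ be affinoid. The spectrum $H(U)$ has no homotopy in positive degrees. So Lemma 3 and the long exact sequences show:

- $\pi_1F(U)\cong\pi_1E(U)$ is represented by a tower of surjections;
- the natural map $\pi_jF(U)\to\pi_jG(U)$ is an isomorphism for $j\le0$, so these pro-groups are constant.

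**Step 3: passage to spectra.** Define an exact functor from pro-spectra to spectra by
$$T\{C_r\}=\operatorname*{holim}_r\,\bigoplus_{\mathbb N}C_r .$$
For a tower $C=\{C_r\}$ there is the Milnor sequence
$$0\to{\lim_r}^{1}\,(\pi_{j+1}C_r)^{(\mathbb N)}\to\pi_jTC\to\lim_r\,(\pi_jC_r)^{(\mathbb N)}\to0.\tag{3}$$
Its outer terms depend only on the pro-groups $\pi_{j+1}C$ and $\pi_jC$.

Since $T$ is exact, $U\mapsto TF(U)$ is a sheaf of spectra. Let $U$ be affinoid and $j\le0$. By Step 2, the $\lim^1$ term in (3) vanishes for $C=F(U)$, and we get a natural isomorphism
$$\pi_jTF(U)\cong(\pi_jG(U))^{(\mathbb N)}.$$
The affinoid opens form a basis, direct sums commute with filtered colimits, and $G$ has zero stalks. So the stalks of $TF$ have no homotopy in degrees $\le0$. By (G1) and Lemma 4,
$$\pi_jTF(X)=0\qquad\text{for } j\le-d.$$

Finally, fix $j\le-d$ and write $\pi_jF(X)=\{M_r\}$. Sequence (3) in degree $j$ gives $\lim M_r^{(\mathbb N)}=0$. In degree $j-1$ it gives $\lim^1M_r^{(\mathbb N)}=0$. By Lemma 5, $\pi_jF(X)=0$. This proves (2), and with it the theorem. ∎

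## 6. Complements

**Berkovich spaces.** The constant sheaf $\mathbb Z$ is overconvergent, so it has the same cohomology on $X$ and on the associated Berkovich space; see [PS, §5] and [H2, §8.3]. Thus
$$K^{\mathrm{cont}}_{-d}(X)\cong H^d(X^{\mathrm{berk}},\mathbb Z).$$
This is [D1, Corollary B], now without the proviso.

**Other ground fields.** Sections 3–5 use neither discreteness of the valuation nor any noetherian property of rings of definition. The preprint [DYZ] constructs the sheaf $K^{\mathrm{cont}}$ on all analytic adic spaces. Given that construction, the theorem and its proof hold verbatim over every complete, nontrivially valued non-archimedean field, with $\varpi$ any element such that $0<|\varpi|<1$.
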